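\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\B{\mathbb{B}}
\def\PP{\mathbb{P}}
\def\D{\Delta}
\def\bd{\partial\Delta}
\def\cC{\mathcal{C}}
\def\cM{\mathcal{M}}
\def\cZ{\mathcal{Z}}
\def\cO{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cH{\mathcal{H}}
\def\ep{\varepsilon}
\def\dist{\mathrm{dist}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{Stationary discs glued to a convex-concave hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe all the stationary discs glued to a convex-concave hypersurface of projective space, and deduce a global circular representation. These hypersurfaces are Levi non-degenerate, of any signature, and only of class $\cC^2$. They include the $\cC^2$-small perturbations of hyperquadrics and the boundaries of strongly linearly convex domains. As an application, $\cC^2$ CR diffeomorphisms between Levi non-degenerate $\cC^2$ hypersurfaces are determined by their 2-jet at a point.
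\end{abstract}

\maketitle

In several complex variables there is no Riemann mapping theorem, and domains are compared through invariants of their boundaries. The theory of S.S. Chern and J.K. Moser \cite{CM} provides such invariants at the cost of many derivatives. Stationary discs are invariants whose definition requires only one. L. Lempert \cite{L1,L2} proved that in a smooth strongly (linearly) convex domain, the stationary discs $h$ with a given center are parametrized both by $h(1)$ and by $h'(0)$. This identifies the domain with a circular one.

For a Levi form of arbitrary signature, L. Blanc-Centi \cite{BC} obtained a local version. Let $Q\subset\C^{n+1}$ be the hyperquadric
$$0=r(z)=\Re z_0-\sum_{i,j=1}^na_{i,j}\bar z_iz_j,$$
with $A=(a_{i,j})$ hermitian and invertible, and let $h^0$ be a stationary disc glued to $Q$ and centered at $p\notin Q$. For a $\cC^3$-small perturbation of $Q$, the stationary discs near $h^0$ depend on $4n+3$ parameters. On those centered at $p$, the maps $h\mapsto h(1)$ and $h\mapsto h'(0)$ are local diffeomorphisms onto their images. The later constructions in indefinite signature that we know of \cite{BB,BBM,BM} also take place near one disc of a quadric, and assume $\cC^4$ smoothness.\\

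We prove a global theorem, in every signature, for $\cC^2$ hypersurfaces which need not be close to a quadric. Let $n\ge1$ and write $\C^{n+2}=E_+\oplus E_-$ with $E_\pm\ne\{0\}$. Let $L_\pm$ be the corresponding subspaces of $\PP=\PP^{n+1}(\C)$. Let $\rho:\C^{n+2}\to\R$ be of class $\cC^2$ off the origin, with $\rho(\lambda Z)=|\lambda|^2\rho(Z)$ for $\lambda\in\C$. Put $\hat M=\{Z\neq0:\rho(Z)=0\}$, and let $M$ be its image in $\PP$.

\begin{definition}
We call $M$ {\em convex-concave} if it is connected and if, for some $c>0$ and both signs,
\begin{itemize}
\item[(C1)] $\pm\rho>0$ on $E_\pm\setminus\{0\}$;
\item[(C2)] $\pm\rho(Z+V)\ge c|V|^2$ whenever $Z\in\hat M$, $V\in E_\pm$ and $\partial\rho(Z)\cdot V=0$.
\end{itemize}
\end{definition}

The name is borrowed from the real convex-concave sets of A. Khovanskii and D. Novikov \cite{KN}. For $p\notin M$, let $\Sigma_p$ be the set of points of $M$ whose complex tangent hyperplane passes through $p$.

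\begin{theorem}\label{main}
Let $M$ be convex-concave and let $p\in L_+\cup L_-$.
\begin{itemize}
\item[(a)] The set $\cM$ of all non-constant stationary discs glued to $M$ is a $\cC^1$ manifold of dimension $4n+3$. The discs centered at $p$ form a submanifold $\cM_p$ of dimension $2n+1$.
\item[(b)] The map $h\mapsto h(1)$ is a homeomorphism of $\cM_p$ onto $M\setminus\Sigma_p$. It is a $\cC^1$ diffeomorphism if $\rho$ is of class $\cC^{2,\alpha}$ for some $\alpha>0$.
\item[(c)] The map $h\mapsto h'(0)$ is a $\cC^1$ diffeomorphism of $\cM_p$ onto a closed circular hypersurface $I_p\subset T_p\PP$ of class $\cC^2$. The map $th'(0)\mapsto h(t)$ is a $\cC^1$ diffeomorphism of the open set $\{tv: v\in I_p,\ 0<t<1\}$ onto an open subset of $\PP\setminus M$.
\end{itemize}
\end{theorem}

Theorem \ref{main} contains the theorem of \cite{BC} (Remark \ref{affine}). When $L_-=\{p\}$ and $M$ is smooth enough, it is Lempert's theorem. In that case, the identification of extremal and stationary discs was extended to $\cC^2$ boundaries in \cite{KW}, while the boundary uniqueness theorems of \cite{CHL,HW} assume at least $\cC^3$.

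Three natural strengthenings are false (Section \ref{s:sharp}). Levi non-degeneracy cannot replace convex-concavity, the center cannot be an arbitrary point off $M$, and for $\cC^2$ hypersurfaces the map in (b) need not be Lipschitz.

The proof attaches to each $z\in M$ two operators $S(z),T(z)$ of rank one, such that $\mathrm{tr}\,S(z)T(w)\ne1$ for $z\neq w$. Through them, Lempert's winding number arguments and left inverses become available in every signature. Homogeneous coordinates then provide a compactification of $\cM_p$, which turns out to be homeomorphic to $M$.\\

Section 1 sets up this geometry and Section 2 proves Theorem \ref{main}. In Section 3 we deduce 2-jet determination for $\cC^2$ CR maps of $\cC^2$ Levi non-degenerate hypersurfaces (Theorem \ref{jet}), which is the least smoothness for which the Levi form and the 2-jet are classically defined. The technical lemmas are proved in the Appendices.

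\section{Preliminaries}

A {\em disc} is a continuous map $h:\bar\D\to\PP$, holomorphic in the unit disc $\D$. It is {\em glued to $M$} if $h(\bd)\subset M$. Let $N^*M$ be the real line bundle spanned by the $(1,0)$-differential of a defining function.

\begin{definition}
A disc $h$ glued to $M$ is {\em stationary} if it has a lift $h^*$ to $T^*\PP$ such that $\zeta h^*$ is holomorphic in $\D$ and continuous on $\bar\D$, and $h^*(\zeta)\in N^*_{h(\zeta)}M\setminus\{0\}$ on $\bd$.
\end{definition}

If $M$ is Levi non-degenerate, then $N^*M$ is totally real off the zero section \cite{T1}. A holomorphic map which is continuous up to an arc, and sends it into a totally real $\cC^1$ manifold, is H\"older continuous there with every exponent less than 1 \cite{CCS}. This applies to $(h,h^*)$. We give $\cM$ the $\cC^\alpha$ topology; it will not depend on $\alpha\in(0,1)$.

We use a hermitian norm for which $E_+\perp E_-$, write $Z=Z_++Z_-$, and denote by $\dist$ the chordal distance on $\PP$. The letters $c,C$ stand for positive constants. The disc algebra is $\cA$, the Hardy spaces are $H^q$, and $\int$ is the mean over $\bd$.

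The map $\Phi=\partial\rho$ is Lipschitz on $\C^{n+2}$. Its differential $B$ at $Z\ne0$ is given by $BV=\rho_{ZZ}V+\rho_{Z\bar Z}\bar V$, and $2\Re(BV\cdot W)$ is the real Hessian of $\rho$. By homogeneity,
\begin{equation}\label{euler}
\Phi(\lambda Z)=\bar\lambda\Phi(Z),\quad \Phi\cdot Z=\rho,\quad BV\cdot Z=\overline{\Phi\cdot V},\quad BV=\bar\lambda\Phi\ \text{ if }V=\lambda Z .
\end{equation}
On $\hat M$ we put $s=\Phi\cdot Z_+=-\Phi\cdot Z_-$.

\begin{lemma}\label{geom}
Let $M$ be convex-concave.
\begin{itemize}
\item[(i)] The function $s$ does not vanish, and $M$ is a simply connected hypersurface.
\item[(ii)] $M$ is Levi non-degenerate, and $\rho_{Z\bar Z}$ is invertible on $\hat M$.
\item[(iii)] Let $Z\in\hat M$ and $\Phi\cdot V=0$. Put $g=\Phi\cdot V_+/s$, $U=V-gZ$ and $U^\sharp=U_+-U_-$. Then $\Phi\cdot U^\sharp=0$ and $\Re(BV\cdot U^\sharp)\ge c|U|^2$.
\end{itemize}
\end{lemma}

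\begin{proof}
(i) If $s(Z)=0$, then (C2) with $V=-Z_+$ contradicts (C1). So $M$ is a hypersurface transverse to the fibres of the $\C^*$-bundle $\PP\setminus(L_+\cup L_-)\to L_+\times L_-$. Since $M$ is compact and connected and the base is simply connected, each fibre meets $M$ in one Jordan curve. By (C1) this curve separates $0$ from $\infty$. Hence $M$ has the homotopy type of the total space, which is simply connected because $n\ge1$.

(ii) With $K_\pm=E_\pm\cap\ker\Phi$ we have $\ker\Phi=\C Z\oplus K_+\oplus K_-$. By (C2), $\pm\Re(BV\cdot V)\ge c|V|^2$ on $K_\pm$. Averaging over $V$ and $iV$ shows that the Levi form is positive on $K_+$ and negative on $K_-$, hence non-degenerate on their sum. As $\rho_{Z\bar Z}\bar Z=\Phi$, a null vector of the complex Hessian lies in $\ker\Phi$, hence in $\C Z$, hence is zero.

(iii) We have $U_\pm\in K_\pm$. So by (\ref{euler}) and the symmetry of the Hessian, $\Re(BV\cdot U^\sharp)=\Re(BU_+\cdot U_+)-\Re(BU_-\cdot U_-)$.
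\end{proof}

\begin{remark}\label{classes}
If the real Hessian of $\rho$ is everywhere positive definite on $E_+$ and negative definite on $E_-$, then $M$ is convex-concave. Indeed, (C1) and (C2) follow from Taylor's formula, and $M$ meets the fibres above in convex curves. The boundary of a bounded strongly linearly convex domain is also convex-concave, with $L_-$ any interior point and $L_+$ the hyperplane at infinity.

Convex-concavity survives $\cC^2$-small perturbations of $\rho$ on the unit sphere, with a uniform constant $c$. This follows from Taylor's formula for small $V$, and from compactness for the other $V$.
\end{remark}

For $z=[Z]\in M$ put $\nu(z)=s/|s|$, and define $S(z):E_+\to E_-$ and $T(z):E_-\to E_+$ by
$$S(z)X=\frac{\Phi\cdot X}{s}\,Z_-,\qquad T(z)Y=-\frac{\Phi\cdot Y}{s}\,Z_+ .$$
Write $\langle S,T\rangle=\mathrm{tr}(ST)$ and $\Gamma(z,w)=1-\langle S(z),T(w)\rangle$, so that $\Gamma(z,z)=0$. The role of Lempert's domain will be played by the open set
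$$\cO=\{T\in\mathrm{Hom}(E_-,E_+):\ \langle S(z),T\rangle\neq1\text{ for all }z\in M\}.$$
The next lemma is proved in Appendix A.

\begin{lemma}\label{twopoint}
There are $N>2$ and $c>0$, uniform under $\cC^2$-small perturbations of $\rho$, with the following properties.
\begin{itemize}
\item[(i)] For $z,w\in M$, $t\ge N$ and $\nu\in\{\nu(z),\nu(w)\}$,
$$|1+t\nu\,\Gamma(z,w)|^2\ge1+c\,\dist(z,w)^2 .$$
\item[(ii)] For $z\in M$ and $\lambda\in\D$, the operator
$$D_z(\lambda)=\frac{T(z)}{1+\overline{\nu(z)}(1-\lambda)/N}$$
lies in the connected component of $0$ in $\cO$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{harm}
Let $z,w:\bd\to M$ be loops such that $\phi=\Gamma(z,w)$ belongs to $\cA$. Let $\sigma\in\cA$ satisfy $|\sigma|\ge N$ on $\bd$, and either $\sigma/|\sigma|=\nu(z)$ or $\sigma/|\sigma|=\nu(w)$ there. Then $u=\log|1+\sigma\phi|$ is harmonic and non-negative, and $u\ge c\,\dist(z,w)^2$ on $\bd$. In particular, if $\phi$ has a zero in $\D$, then the two loops coincide.
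\end{lemma}

\begin{proof}
The function $1+t\nu\Gamma$ has no zero on the simply connected set $M\times M\times[N,\infty)$. So $1+\sigma\phi$ has winding number 0, and has no zero in $\D$. The rest follows from Lemma \ref{twopoint} and the minimum principle.
\end{proof}

We also need a classical fact on singular integral operators \cite{CG,Ve}. Let $\Pi$ be the projection onto the Fourier modes of order $\le-2$. Let $BV=B_1V+B_2\bar V$, where $B_1,B_2$ are continuous $(n+2)\times(n+2)$ matrices on $\bd$, and $B_2$ is hermitian and invertible. Then $B_1$ gives a compact Hankel operator, and $B_2$ gives a Toeplitz operator whose symbol has winding number 0. Hence:

\smallskip
\noindent{\bf (F)} {\em The operator $V\mapsto\Pi(BV)$ is Fredholm of real index $4n+8$ on $H^q$ for $1<q<\infty$, and its kernel does not depend on $q$. If $B\in\cC^\beta$, $0<\beta<1$, it is Fredholm with the same index on $\cA\cap\cC^\beta$.}

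\section{Proof of Theorem \ref{main}}

\subsection{Stationary discs in homogeneous coordinates}
Let $\cZ$ be the set of $Z\in\cA$ such that $Z(\bd)\subset\hat M$ and
$$\Xi:=\zeta\,\Phi(Z)\in\cA .$$
We give it the uniform topology. The following lemma is proved in Appendix B.

\begin{lemma}\label{reg}
For every $q<\infty$, the derivative $Z'$ belongs to $H^q$, with norm locally bounded on $\cZ$. So $Z$ and $\Xi$ are H\"older continuous with every exponent less than 1, and the uniform and H\"older topologies agree on $\cZ$.
\end{lemma}

For $Z\in\cZ$ we have $\Xi\cdot Z=0$. On $\bd$ we have $\Xi\cdot Z_+=\zeta s(Z)$, which has winding number 1 because $M$ is simply connected. So $\Xi\cdot Z_+$ has exactly one zero in $\D$. We call $Z$ {\em balanced} if this zero is the origin. By (\ref{euler}), the linear maps
$$Z\mapsto(\bar b\zeta+\bar a)\,Z\Big(\frac{a\zeta+b}{\bar b\zeta+\bar a}\Big),\qquad|a|^2-|b|^2=1,$$
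preserve $\cZ$, and every $Z$ is balanced by one of them.

If $Z$ is balanced, then $\sigma=s(Z)$ extends to a zero-free element of $\cA$. The functions $S([Z])$ and $T([Z])$ extend to meromorphic functions $S_Z$ and $T_Z$, with at most a simple pole at 0. For two balanced elements,
\begin{equation}\label{cross}
\langle S_{Z_1}(\zeta),T_{Z_2}(\eta)\rangle=\frac{\Xi_1(\zeta)\cdot Z_{2+}(\eta)}{\Xi_1(\zeta)\cdot Z_{1+}(\zeta)}\ \frac{\Xi_2(\eta)\cdot Z_{1-}(\zeta)}{\Xi_2(\eta)\cdot Z_{2-}(\eta)} .
\end{equation}

We call $Z$ {\em trivial} if the loop $[Z]:\bd\to M$ is constant. Then $Z=\lambda Z^0$ with $Z^0\in\hat M$ and $\lambda,\zeta\bar\lambda\in\cA$, so $Z=(a+b\zeta)Z^0$. Let $\cZ^*$ be the open set of non-trivial elements.

\begin{lemma}\label{lifts}
If $Z_j\in\cZ$, $\|Z_j\|_\infty=1$ and the loops $[Z_j]$ are bounded in $\cC^\alpha$, then a subsequence of $(Z_j)$ converges uniformly.
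\end{lemma}

\begin{proof}
Along a subsequence, we can write $Z_j=\lambda_jW_j$ on $\bd$, with $|W_j|=1$ and $W_j$ bounded in $\cC^\alpha$. Then
$$\lambda_j=\bar W_j\cdot Z_j,\qquad\bar\lambda_j=\Xi_j\cdot\overline{\zeta\Phi(W_j)}/|\Phi(W_j)|^2 .$$
If $a\in\cC^\alpha$ and $f\in H^\infty$, then the Littlewood--Paley block of $af$ at frequency $-2^k$ is $O(2^{-k\alpha})$. Indeed, $a$ is that close to a trigonometric polynomial of degree $2^{k-2}$. Applying this to $\lambda_j$ and to $\bar\lambda_j$ shows that $\lambda_j$ is bounded in $\cC^\alpha$.
\end{proof}

\begin{prop}\label{corresp}
If $Z\in\cZ^*$, then $Z$ and $\Xi$ have no zero. The map $Z\mapsto[Z]$ induces a homeomorphism $\cZ^*/\C^*\to\cM$.
\end{prop}

\begin{proof}
We may assume $Z$ balanced. A zero of $Z$ or $\Xi$ can only be at 0, and then $S_Z$ and $T_Z$ have no pole. Since $\langle S_Z,T_Z\rangle\equiv1$, the function $1-\langle S_Z(\zeta),T_Z(e^{i\theta}\zeta)\rangle$ then vanishes at 0 for each $\theta$. By Lemma \ref{harm}, $Z$ is trivial. So for $Z\in\cZ^*$ the disc $[Z]$ is stationary, with lift $\Xi/\zeta$.

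Conversely, let $h\in\cM$. The curve $h(\bd)$ has Hausdorff dimension 1, so it misses some hyperplane. Clearing the poles in the corresponding chart gives a zero-free H\"older lift $Z\in\cA$. The pull-back of $\pm\zeta h^*$ equals $\zeta k\Phi(Z)$ on $\bd$, with $k$ positive and H\"older. Write $k=|e^g|^2$ with $g\in\cA$. Then $e^gZ\in\cZ^*$.

Let $Z\in\cZ^*$, and let $\lambda$ be a continuous function on $\bd$ such that $\lambda Z$ and $\zeta\Phi(\lambda Z)=\bar\lambda\Xi$ belong to $\cA$. Then $\lambda$ and $\bar\lambda$ are in $\cA$, so $\lambda$ is constant. This gives injectivity and, with Lemma \ref{lifts}, the continuity of the inverse. The map itself is continuous by Lemma \ref{reg}.
\end{proof}

\subsection{The manifolds of stationary discs}
Replacing $\rho$ by $-\rho$ if necessary, we assume from now on that $p=[P]$ with $P\in E_-$. Put
$$H_P=\{V\in H^2:V(0)\in\C P\},\qquad\cZ_p=\{Z\in\cZ\cap H_P:\ \Xi(0)\cdot P=0\}.$$
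The elements of $\cZ_p$ are balanced. The non-trivial ones are the lifts of the discs of $\cM_p$. The trivial ones are the maps $\zeta Z^0$ with $[Z^0]\in\Sigma_p$.

Among the $Z\in\cA$ with no zero on $\bd$, both $\cZ$ and $\cZ_p$ are defined by an equation $\mathcal E(Z)=0$, $Z\in\cH$. Here $\mathcal E(Z)$ is the functional
$$\cH'\times\mathcal T\ni(W,\tau)\mapsto\int\Big(\Re(\Phi(Z)\cdot W)+\frac\tau2\,\rho(Z)\Big),$$
and the spaces are as follows.
\begin{itemize}
\item For $\cZ$: $\cH=H^2$, $\cH'=\zeta^2H^2$, and $\mathcal T$ is the space of real trigonometric polynomials of degree at most 1.
\item For $\cZ_p$: $\cH=H_P$, $\cH'=\zeta H_P$, and $\mathcal T=\R$.
\end{itemize}
Indeed, the equations with $\tau=0$ express the conditions on $\Xi$, and they force the real function $\rho(Z)=\Xi\cdot Z/\zeta$ to lie in $\mathcal T$. The formal linearization of $\mathcal E$ at $Z$ is
$$\Lambda V:(W,\tau)\mapsto\Re\int(BV\cdot W+\tau\,\Phi\cdot V).$$
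By (F), it is Fredholm of index $4n+5$ in the first case and $2n+3$ in the second. Since $\Phi$ is only $\cC^1$, the usual implicit function theorem does not apply. The following substitute is proved in Appendix B.

\begin{lemma}\label{ift}
Suppose that $\Lambda$ is onto at a solution $Z^0$. Then the solutions uniformly close to $Z^0$ form a $\cC^1$ submanifold of $H^2$, with tangent space $\ker\Lambda$ at $Z^0$. On it the uniform and $H^2$ topologies agree, and $Z\mapsto\Xi\in H^2$ is $\cC^1$. If $\rho\in\cC^{2,\alpha}$, its inclusion in $\cC^\beta$ is $\cC^1$ for small $\beta>0$. Finally, after a $\cC^2$-small perturbation of $\rho$ there is still a solution uniformly close to $Z^0$.
\end{lemma}

\begin{prop}\label{manifold}
Near each of its zero-free elements, $\cZ$ is a $\cC^1$ manifold of dimension $4n+5$. The whole of $\cZ_p$ is a $\cC^1$ manifold of dimension $2n+3$.
\end{prop}

\begin{proof}
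We may assume $Z$ balanced. Let $(W,\tau)$ annihilate the range of $\Lambda$, and put $\Theta=BW+\tau\Phi$. By symmetry of the Hessian, $\int\Theta\cdot V=0$ for all $V\in\cH$. So $\Theta\in H^2$, with $\Theta(0)=0$ in the first case and $\Theta(0)\cdot P=0$ in the second. In both cases,
$$\Theta\cdot Z,\quad\Theta\cdot Z_+,\quad\Phi\cdot W,\quad\Phi\cdot W_+\quad\text{belong to }\zeta H^2 .$$
By (\ref{euler}), $\Theta\cdot Z=\overline{\Phi\cdot W}$, so $\Phi\cdot W=0$.

Apply Lemma \ref{geom}(iii) to $W$. The functions $g=\Phi\cdot W_+/\sigma$ and $U=W-gZ$ belong to $\zeta H^2$, hence
$$c\int|U|^2\le\Re\int\Theta\cdot U^\sharp=0 .$$
Thus $W=gZ$ and $\Theta=(\bar g+\tau)\Phi$. It follows that $\bar g+\tau=\Theta\cdot Z_+/\sigma\in\zeta H^2$. In the first case $g\in\zeta^2H^2$, because $Z(0)\ne0$. In the second case $\tau$ is constant. In both cases the Fourier coefficients give $g=0$ and $\tau=0$. So $\Lambda$ is onto.
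\end{proof}

The quotients by $\C^*$ are locally the transverse slices $\{\ell(Z)=1\}$, with $\ell$ a complex linear functional. Propositions \ref{corresp} and \ref{manifold} therefore prove (a).

\subsection{Discs centered at $p$: the value at 1}
For $Z\in\cZ_p$, the function $T_Z$ has no pole and $T_Z(0)P=0$, while the residue of $S_Z$ takes its values in $\C P$. Hence $\langle S_{Z_1},T_{Z_2}\rangle\in\cA$ for all $Z_1,Z_2\in\cZ_p$.

\begin{prop}\label{inj}
The map $\cZ_p/\C^*\to M$, $Z\mapsto[Z(1)]$, is injective.
\end{prop}

\begin{proof}
Suppose $[Z_1(1)]=[Z_2(1)]$, and put $\phi_{jk}=1-\langle S_{Z_j},T_{Z_k}\rangle$. By Lemma \ref{reg}, $\phi_{jk}=O(|1-\zeta|^{3/4})$ near 1, and
$$\phi_{12}+\phi_{21}=\langle S_{Z_1}-S_{Z_2},T_{Z_1}-T_{Z_2}\rangle=O(|1-\zeta|^{3/2}).$$
Let $\sigma$ be a large positive multiple of $s(Z_1)$. By Lemma \ref{harm}, the functions $\log|1+\sigma\phi_{12}|$ and $\log|1+\sigma\phi_{21}|$ are harmonic and non-negative. Their sum is $O(|1-\zeta|^{3/2})$, so both vanish by Harnack's inequality. Hence the loops $[Z_1]$ and $[Z_2]$ coincide. By Proposition \ref{corresp}, or by the form of the trivial elements, $Z_2\in\C^*Z_1$.
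\end{proof}

Let $Z\in\cZ_p$. Differentiating $\rho(Z)=0$ along $\bd$ shows that $\Xi\cdot Z'\in H^2$ is real. So it is a constant $\kappa$. Since $Z$ and $\Xi$ are in $\cC^{3/4}$, Young's estimate for Stieltjes integrals \cite{Y} gives, on $\bar\D\times\bar\D$,
\begin{equation}\label{young}
\Xi(\zeta)\cdot\big(Z(\eta)-Z(\zeta)\big)=\kappa(\eta-\zeta)+O(|\eta-\zeta|^{3/2}).
\end{equation}
Expanding both factors of (\ref{cross}), we obtain for $\zeta,\eta$ near $\bd$
\begin{equation}\label{expand}
\langle S_Z(\zeta),T_Z(\eta)\rangle=1+\frac{\kappa(\eta-\zeta)}{\zeta\sigma(\zeta)}+O(|\eta-\zeta|^{3/2}).
\end{equation}

For $T\in\cO$, the function $\zeta(1-\langle S_Z(\zeta),T\rangle)$ belongs to $\cA$. It has winding number 1, since $M$ is simply connected. Let $\psi_Z(T)$ be its unique zero. Then $\psi_Z:\cO\to\D$ is holomorphic and $\psi_Z(0)=0$. This is the analogue of Lempert's left inverse.

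\begin{prop}\label{compact}
We have $\kappa>0$ for every non-trivial $Z\in\cZ_p$, and $\cZ_p/\C^*$ is compact. More generally, suppose that $\rho_j\to\rho$ in $\cC^2$, $Z_j\in\cZ_p(\rho_j)$ and $\|Z_j\|_\infty=1$. Then a subsequence converges uniformly to an element of $\cZ_p(\rho)$.
\end{prop}

\begin{proof}
Let $h=[Z]\in\cM_p$. Fix $\eta\in\bd$, and put $z=h(\eta)$ and $k=N\kappa/|\sigma(\eta)|$. Lemma \ref{harm} applies to
$$u(\zeta)=\log\big|1+N\nu(z)\big(1-\langle S(z),T_Z(\zeta)\rangle\big)\big| .$$
By (\ref{expand}), $u(t\eta)=k(1-t)+o(1-t)$ as $t\to1$. Poisson's formula and Fatou's lemma give
\begin{equation}\label{dirichlet}
\int\frac{\dist(h(\zeta),h(\eta))^2}{|\zeta-\eta|^2}\le Ck .
\end{equation}
In particular $\kappa>0$.

We now bound $k$. The points $D_z(0)$, $z\in M$, form a compact subset of the component of 0 in $\cO$. By Montel's theorem and the maximum principle, $|\psi_Z(D_z(0))|\le1-\delta$, with $\delta>0$ independent of $Z$ and $z$. Working in a fixed relatively compact subdomain of $\cO$ shows that $\delta$ is also uniform for nearby $\rho$. By (\ref{expand}),
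$$\lambda_t:=1+N\nu(z)\big(1-\langle S_Z(t\eta),T(z)\rangle\big)=1-k(1-t)+o(1-t).$$
So $\lambda_t\in\D$ for $t<1$ close to 1. By construction $\langle S_Z(t\eta),D_z(\lambda_t)\rangle=1$, that is, $\psi_Z(D_z(\lambda_t))=t\eta$. The Schwarz--Pick lemma for $\psi_Z\circ D_z$ gives $1-t\ge\frac\delta2(1-|\lambda_t|)$. Hence $k\le2/\delta$.

Let $J$ be an arc of length $l$, with endpoints $\eta$ and $\eta'$. By (\ref{dirichlet}), the integrals over $J$ of $\dist(h,h(\eta))^2$ and of $\dist(h,h(\eta'))^2$ are at most $Cl^2$. Therefore $\dist(h(\eta),h(\eta'))\le Cl^{1/2}$.

The loops $[Z_j]$ are thus bounded in $\cC^{1/2}$. Lemma \ref{lifts}, whose proof allows $\rho$ to vary, gives a uniformly convergent subsequence. The arguments of the zero-free functions $\sigma_j$ are bounded in $\cC^{1/2}$ modulo constants. By Privalov's theorem, the oscillation of $\log|\sigma_j|$ is bounded. Since $|\sigma_j|$ is comparable to $|Z_j|^2$ on $\bd$, the limit has no zero on $\bd$. So it lies in $\cZ_p(\rho)$.
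\end{proof}

\begin{prop}\label{onto}
The map $\cZ_p/\C^*\to M$ is a homeomorphism.
\end{prop}

\begin{proof}
It is a continuous injection of a compact manifold into a connected manifold of the same dimension. By invariance of domain, it suffices to show that $\cZ_p\neq\emptyset$.

Suppose $\dim E_-\ge2$. Fix $X\in E_+\setminus\{0\}$ and a non-zero linear form $e$ on $E_-$ with $e(P)=0$. Let $Y$ maximize $\Re e$ on the compact set $\{Y\in E_-:\rho(X+Y)\ge0\}$. Then $X+Y\in\hat M$, and the restriction of $\Phi(X+Y)$ to $E_-$ is proportional to $e$. So $\zeta(X+Y)\in\cZ_p$.

Suppose $\dim E_-=1$. Then $\Omega=\{\rho<0\}$ is a bounded strongly pseudoconvex domain in the chart $\PP\setminus L_+$. By (C2), no complex tangent hyperplane meets $\Omega$, so every $q\in\Omega$ can serve as $L_-$. Moving $q$ amounts to translating $M$. By Lemma \ref{ift} and Proposition \ref{compact}, the set of $q\in\Omega$ with $\cZ_q\ne\emptyset$ is open and closed in $\Omega$.

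It remains to see that this set is not empty. Near a constant map, $\cZ$ has dimension $4n+5$, while the trivial elements have dimension $2n+5$. So there are arbitrarily small non-constant stationary discs. Their centers lie in $\Omega$, by the maximum principle for a strictly plurisubharmonic local defining function.
\end{proof}

The trivial elements correspond exactly to $\Sigma_p$, so this proves the first assertion of (b).

\subsection{Discs centered at $p$: the circular representation}

\begin{prop}\label{interior}
The discs of $\cM_p$ send $\D$ into $\PP\setminus M$. The maps $(h,t)\mapsto th'(0)$ on $\cM_p\times(0,\infty)$ and $(h,t)\mapsto h(t)$ on $\cM_p\times(0,1)$ are injective.
\end{prop}

\begin{proof}
Let $h=[Z]\in\cM_p$. Lemma \ref{harm}, with one loop constant, shows that $T_Z(\D)\subset\cO$. If $h(\eta)=w\in M$ with $\eta\in\D$, then $\eta\neq0$ and $\langle S(w),T_Z(\eta)\rangle=1$ as in (\ref{cross}). This is impossible.

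For $h_j=[Z_j]\in\cM_p$, $j=1,2$, put $\varphi=\psi_{Z_1}\circ T_{Z_2}:\D\to\D$. Thus $\varphi(\eta)$ is the unique zero, which is simple, of
$$G(\zeta,\eta)=\zeta\big(1-\langle S_{Z_1}(\zeta),T_{Z_2}(\eta)\rangle\big).$$
Since $\langle S_{Z_1},T_{Z_2}\rangle$ has no pole, $\varphi(0)=0$.

If $h_1(t_1)=h_2(t_2)$ with $t_j\in(0,1)$, then $\varphi(t_2)=t_1$ by (\ref{cross}). If $h_2'(0)=th_1'(0)$ with $t>0$, then $Z_2(\eta)=\lambda(\eta)Z_1(t\eta)+O(\eta^2)$ with $\lambda(0)\neq0$. So (\ref{cross}) gives $G(t\eta,\eta)=O(\eta^2)$, whence $\varphi'(0)=t$. The Schwarz lemma, applied with the two discs in either order, gives $t_1=t_2$ in the first case and $t=1$ in the second. In both cases $\varphi$ is the identity. So $\Gamma(h_1,h_2)=0$ on $\bd$, and $h_1=h_2$.
\end{proof}

\begin{lemma}\label{jacobi}
Let $V$ be tangent to $\cZ_p$ at $Z$. Then $\Phi\cdot V$ is an imaginary constant. If $V\in(\zeta-t)H_P$ for some $t\in[0,1]$, then $V=0$.
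\end{lemma}

\begin{proof}
Put $\Theta=\zeta BV$. The equation $\Lambda V=0$ says that $\Theta\in H^2$, $\Theta(0)\cdot P=0$ and $\Re\int\Phi\cdot V=0$. Both $\Phi\cdot V=\Xi\cdot V/\zeta$ and its conjugate $\Theta\cdot Z/\zeta$ are in $H^2$. This gives the first claim.

If $V\in(\zeta-t)H_P$, the constant $\Phi\cdot V$ lies in $(\zeta-t)H^2$, so it is zero. In the notation of Lemma \ref{geom}(iii), we have $g\in(\zeta-t)H^2$ and $U=(\zeta-t)U_1$ with $U_1\in H_P$. Since $|\Theta|\le C|V|$ on $\bd$ and $1-t\zeta$ is outer, $\Theta/(1-t\zeta)\in H^2$. Hence
$$c\int|U_1|^2\le\Re\int\frac{BV\cdot U^\sharp}{|\zeta-t|^2}=\Re\int\frac{\Theta\cdot U_1^\sharp}{1-t\zeta}=\Re\big(\Theta(0)\cdot U_1^\sharp(0)\big)=0 .$$
So $V=gZ$, and $\bar g=\Theta\cdot Z_+/(\zeta\sigma)\in H^2$. Thus $g$ is a constant in $(\zeta-t)H^2$, and $g=0$.
\end{proof}

\begin{proof}[End of the proof of (b)]
Let $\rho\in\cC^{2,\alpha}$. By Lemma \ref{ift}, the map $Z\mapsto Z(1)$ is $\cC^1$ and tangent vectors are H\"older continuous. It suffices to show that a tangent vector $V$ with $V(1)=0$ vanishes. For some $q>1$, the functions
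$$W=\frac{V}{1-\zeta}\qquad\text{and}\qquad\zeta\rho_{ZZ}W-\rho_{Z\bar Z}\bar W=\frac{\zeta BV}{1-\zeta}$$
belong to $H^q$. By (F), $W\in H^2$. So Lemma \ref{jacobi} applies with $t=1$.
\end{proof}

\begin{proof}[Proof of (c)]
Identify $\cM_p$ with $\{Z\in\cZ_p:Z(0)=P\}$, so that its tangent vectors satisfy $V(0)=0$. Then $h'(0)$ is the class of $Z'(0)$ in $T_p\PP=\C^{n+2}/\C P$. The two maps of Proposition \ref{interior} are $\cC^1$. A vector in the kernel of either differential gives a relation
$$V'(0)+\tau Z'(0)\in\C P\qquad\text{or}\qquad V(t)+\tau Z'(t)=\lambda Z(t),$$
with $\tau\in\R$. Pairing with $\Xi(0)$ or $\Xi(t)$ shows that $\tau\kappa$ is a real multiple of the imaginary constant $\Phi\cdot V$. So $\tau=0$. Lemma \ref{jacobi}, applied to $V$ or to $V-\lambda Z$, then gives $V=0$.

Both maps are therefore injective immersions between manifolds of dimension $2n+2$, hence diffeomorphisms onto open sets. In particular $I_p$ is an embedded $\cC^1$ hypersurface. It is circular because rotations of $\D$ preserve $\cM_p$. It is closed by Proposition \ref{compact}, since $h'(0)\to\infty$ when the lift of $h$ tends to a trivial element $\zeta Z^0$. By Lemma \ref{jacobi}, its tangent space at $h'(0)$ is $\{v:\Re(\Xi(0)\cdot v)=0\}$. This space is a $\cC^1$ function of the point, so $I_p$ is of class $\cC^2$.
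\end{proof}

\begin{remark}\label{affine}
Let $Q=\{r=0\}$ be as in the introduction, $p\notin Q$, and $\B'\Subset\B$ two balls. Let $\tilde r$ be close to $r$ in $\cC^2(\B)$, and let $\chi$ be a cut-off function on $\B$ equal to 1 on $\B'$. The formula
$$\rho(\lambda,\lambda z)=|\lambda|^2\big(r+\chi(\tilde r-r)\big)(z)$$
defines a $\cC^2$-small perturbation of a non-degenerate hermitian form. Split this form orthogonally into a positive and a negative part, with $p\in L_+\cup L_-$. By Remark \ref{classes}, $\{\tilde r=0\}\cap\B'$ is an open piece of a convex-concave hypersurface. The stationary discs in $\C^{n+1}$ glued to this piece form an open subset of $\cM$, and by Lemma \ref{ift} each disc glued to $Q\cap\B'$ persists. This recovers the theorem of \cite{BC}.
\end{remark}

\subsection{Sharpness}\label{s:sharp}

\begin{example}[Levi non-degeneracy is not enough]
This example is in the spirit of \cite{Pa,BG}. Let $\chi$ be smooth and convex, and vanish exactly on $(-\infty,1]$. For $k\ge3$ and small $\ep>0$, consider in $\C^2$ the compact hypersurface
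$$r=|z_0|^2+\ep\,(\Re\,\bar z_0^kz_1)^2+\chi(|z_1|^2)-1=0 .$$
On it $r_{0\bar0}=1+O(\ep)$, $r_{0\bar1}=O(\ep)$ and $r_{1\bar1}\ge\frac\ep2|z_0|^{2k}+\chi'\ge c\ep$, so it is strongly pseudoconvex. Let $\tau$ be a real trigonometric polynomial of degree at most $k-2$, with $|\tau|<1$ and $\tau(1)=0$. The disc $h=(\zeta,i\zeta^k\tau)$ is stationary, since $\partial r(h)=(\bar\zeta,0)$ on $\bd$. These discs depend on $2k-4$ parameters, and they all share $h(0)$, $h'(0)$ and $h(1)$.
\end{example}

\begin{example}[The center cannot be arbitrary]
Let $A$ be indefinite and let $v\ne0$ be isotropic. The discs $(0,b\zeta v/(1-a\zeta))$, with $|a|\le\frac12\le|b|$, are stationary for $Q$, with lifts $|1-a\zeta|^2\partial r$. Their boundaries avoid a fixed ball around 0. An arbitrarily small smooth perturbation supported in this ball gives a convex-concave $M$ with $0\notin M$, for which the discs are still stationary. Those with $b=1$ share $h'(0)$, and those with $b=1-a$ share $h(1)$.
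\end{example}

\begin{example}[The map in (b) need not be Lipschitz]
Put $y=(\Im z_0,z_1,\dots,z_n)$ and $\mu(t)=t/\log(1/t)$. Take a $\cC^2$-small perturbation of the hyperquadric which is given near 0 by
$$r=\Re z_0-\sum_{j\ge1}|z_j|^2-\ep\,\mu(|y|)\,\Re z_1=0 .$$
For $p=(1,0,\dots,0)$, Theorem \ref{main} gives $h\in\cM_p$ with $h(1)=0$. By (\ref{young}), $|y(h(\zeta))|\ge c|1-\zeta|$ on $\bd$ near 1. The function
$$f=\Big(-\frac{r_{z_1}}{2r_{z_0}}-z_1\Big)\circ h$$
extends holomorphically to $\D$ near 1, and $f(1)=0$. On $\bd$ near 1,
$$\Re f\ge\tfrac\ep2\,\mu(|y|)-C|y|^2\ge c\,\mu(|1-\zeta|).$$
Since $\mu(t)/t^2$ is not integrable at 0, Poisson's formula gives $\Re f(t)/(1-t)\to\infty$ as $t\to1$. A holomorphic function with Lipschitz values on a boundary arc is Lipschitz near the interior points of that arc. So $f$, and hence $h$, is not Lipschitz on $\bd$. Thus evaluation at 1 sends the $\cC^1$ curve $\theta\mapsto h(e^{i\theta}\,\cdot)$ of $\cM_p$ to a curve which is not Lipschitz.
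\end{example}

\section{Uniqueness property}

For $\cC^4$ hypersurfaces, 2-jet determination was proved for biholomorphisms in \cite{BB} and for $\cC^3$ CR maps in \cite{BBM,BM}. It was proved for $\cC^2$ CR maps in the strongly pseudoconvex $\cC^4$ case in \cite{T2}. The last three papers also treat higher codimension, which we do not. We follow the scheme of \cite{BB}. Since our discs need not be differentiable at 1, we replace their jets by an $L^2$ estimate. The parabolic reparametrization and the division by $(1-\zeta)^2$ also appear in \cite{HW}.

\begin{theorem}\label{jet}
Let $M$ and $M'$ be Levi non-degenerate hypersurfaces of class $\cC^2$ in $\C^{n+1}$, and let $x\in M$. A germ at $x$ of a $\cC^2$ CR diffeomorphism $M\to M'$ is determined by its 2-jet at $x$.
\end{theorem}

\begin{proof}
It suffices to show that a germ $F:M\to M$ with the 2-jet of the identity is the identity. Let $F'$ be the complex linear extension of $dF$. Its entries are CR functions of class $\cC^1$. With $d=|y-x|$, we have $F(y)-y=o(d^2)$ and $F'(y)-I=o(d)$.

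\smallskip
\noindent\underline{Normalization.}
After a quadratic change of coordinates and a non-isotropic dilation, $M$ is $\cC^2$-close to a hyperquadric on any given bounded set, and $F$ is uniformly close to the identity there. Apply a projective map which sends a bounded linear disc, glued to the hyperquadric at $x$ and transverse to it, to $h^0(\zeta)=(\zeta,0,\dots,0)$. We may then assume that $x=h^0(1)$, and that near $h^0(\bar\D)$ we have $M=\{r=0\}$, where $\partial r(x)=dz_0$ and $r$ is $\cC^2$-close to
$$|z_0|^2+\sum_{j\ge1}\epsilon_j|z_j|^2-1,\qquad\epsilon_j=\pm1 .$$
Below, $\ep$ bounds all these errors and can be taken arbitrarily small.

Before the dilation, $F$ and $(F')^{-1}$ are uniform limits of polynomials on a fixed neighborhood of $x$ in $M$, by the Baouendi--Treves theorem \cite[Chapter 13]{Bo}. So for each disc $h$ near $h^0$ glued to $M$, the map $F\circ h$ extends to a disc $F_*h$ near $h^0$. Its value at $\zeta$ depends only on the point $h(\zeta)$. If $h$ is stationary, then so is $F_*h$, with lift $h^*(F'\circ h)^{-1}$.

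Complete $M$ as in Remark \ref{affine}. Let $p$ be near 0 and $y\in M$ near $x$. By Theorem \ref{main} and Proposition \ref{compact}, applied to translates of $M$, there is a stationary disc $h_{p,y}$ uniformly close to $h^0$, with center $p$ and value $y$ at 1. Fix $h=h_{p,x}$.

\smallskip
\noindent\underline{The disc $F_*h$ is a reparametrization of $h$.}
Consider the automorphisms
$$m(\zeta)=\frac{\zeta+ia(1-\zeta)}{1+ia(1-\zeta)},\qquad a\in\R .$$
By the intermediate value theorem, there is $a=O(\ep)$ such that the component $\delta_0$ of $\delta=F_*h-h\circ m$ is real at $\zeta=0$. By Lemma \ref{reg}, $\delta=O(|1-\zeta|^{2\alpha})$ on $\bd$ for all $\alpha<1$. So $U=\delta/(1-\zeta)^2$ belongs to $H^2$.

Put $\xi_j=r_{z_j}/r_{z_0}$ for $j\ge1$. Along a stationary disc near $h^0$, the function $\xi_j$ extends holomorphically, because the component of index 0 of $\zeta h^*$ has winding number 0. On $\bd$, the mean value theorem gives
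$$\Re(\bar\zeta\delta_0)=O(\ep|\delta|),\qquad\xi_j(F_*h)-\xi_j(h\circ m)=\epsilon_j\zeta\bar\delta_j+O(\ep|\delta|).$$
Recall that $(1-\zeta)^2=-\zeta|1-\zeta|^2$ on $\bd$. The first relation becomes $\Re U_0=O(\ep|U|)$, and $U_0(0)$ is real. The second shows that $\bar\zeta\bar U_j$, which is orthogonal to $H^2$, is within $C\ep\|U\|_2$ of $H^2$. Hence $\|U\|_2\le C\ep\|U\|_2$, with $C$ independent of $\ep$. So $F_*h=h\circ m$.

\smallskip
\noindent\underline{The reparametrization is trivial.}
Since $F$ preserves the complex tangent spaces, $(1,\xi\circ F)F'=\lambda\,(1,\xi)$ for some function $\lambda$. Here $\xi=O(d)$ and $\xi\circ F-\xi=O(d^2)$. So $\lambda=1+O(d)$, and $F'_{0j}=O(d^2)$ for $j\ge1$.

Use $(\Im z_0,z_1,\dots,z_n)$ as coordinates on $M$ near $x$. Then the derivatives of $F_0-z_0$ in the directions of $z_1,\dots,z_n$ are $O(d^2)$. Integrating from the $\Im z_0$-axis gives
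$$F_0-z_0=o(|\Im z_0|^2)+O(d^3).$$
By (\ref{young}), $h_0(\zeta)-1=O(|1-\zeta|)$. Also $|h(\zeta)-x|=O(|1-\zeta|^{3/4})$. Therefore, on $\bd$,
$$\partial r(h(\zeta))\cdot\big(h(m(\zeta))-h(\zeta)\big)=o(|1-\zeta|^2).$$
By (\ref{young}) again, with $\kappa>0$, this means that $m(\zeta)-\zeta=o(|1-\zeta|^2)$. So $a=0$ and $F_*h=h$.

\smallskip
\noindent\underline{Conclusion.}
We have shown that $F_*h_{p,x}(0)=p$ for all $p$ near 0. So for $y\in M$ near $x$, the discs $F_*h_{0,y}$ and $h_{0,y}$ agree near $\zeta=0$, hence everywhere. At $\zeta=1$ we get $F(y)=y$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{twopoint}}

Let $z=[Z]$ and $w=[W]$, with $|Z|=|W|=1$. If $S(z)X=aZ_-$, then $X+S(z)X=aZ+(X-aZ_+)$, and $\Phi(Z)$ annihilates $X-aZ_+$. A similar decomposition holds if $T(w)Y=bW_+$. By (C2) and homogeneity,
\begin{equation}\label{graphs}
\rho(X+S(z)X)\ge c|X-aZ_+|^2,\qquad\rho(Y+T(w)Y)\le-c|Y-bW_-|^2 .
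\end{equation}

(i) Take $X=W_+$ and $Y=S(z)X=aZ_-$. Then $b=1-\Gamma$, where $\Gamma=\Gamma(z,w)$. Put $R=W_++aZ_-$ and $\delta=|W-aZ|\ge\dist(z,w)$. By (\ref{graphs}),
\begin{align*}
\rho(R)-\rho(R-\Gamma W_+)&\ge c|W_+-aZ_+|^2+c|aZ_--W_-+\Gamma W_-|^2\\
&\ge\tfrac c2\delta^2-c|\Gamma|^2 .
\end{align*}
Since $\Phi$ is Lipschitz and $|R-W|\le\delta$, the left-hand side is at most
$$2\Re(s(W)\Gamma)+C(\delta+|\Gamma|)|\Gamma| .$$
As $|s(W)-s(Z)|\le C\delta$, we may replace $s(W)$ by $s(Z)$ here. Absorbing the term $\delta|\Gamma|$, we obtain for both choices of $\nu$
$$\Re(\nu\Gamma)+C|\Gamma|^2\ge c\,\dist(z,w)^2 .$$
This gives (i) with any $N>\max(2,2C)$. The constants depend only on the constant in (C2), on the $\cC^2$ norm of $\rho$, and on the minimum of $|s|$ at unit vectors of $\hat M$.

(ii) The equation $\langle S(w),D_z(\lambda)\rangle=1$ is equivalent to $1+N\nu(z)\Gamma(w,z)=\lambda$. So $D_z(\lambda)\in\cO$ by (i). Since $M\times\D$ is connected, it remains to join one point $D_z(0)$ to 0 inside $\cO$.

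Choose $z=[Z]$ where $|Z_+|/|Z_-|$ reaches its minimum $m$ on $M$. The cone $\{|V_+|<m|V_-|\}$ is connected and misses $\hat M$, so $\rho<0$ on it. Hence $\Phi(Z)$ is a positive multiple of $\partial(|Z_+|^2-m^2|Z_-|^2)$. This gives $\nu(z)=1$ and $\|T(z)\|=m$, so that $\|D_z(0)\|<m$.

Finally, the ball $\{\|T\|<m\}$ lies in $\cO$. Otherwise $\langle S(w),T\rangle=1$ for some $T$ in this ball and some $w=[W]\in M$. Then $S(w)TW_-=W_-$. So the vector $TW_-+W_-$, which lies in the cone, has $\rho\ge0$ by (\ref{graphs}). This is a contradiction.

\section{Proof of Lemmas \ref{reg} and \ref{ift}}

Fix $Z^0\in\cZ$ and put $B=d\Phi(Z^0)$. By (F), for $V\in H^q$,
\begin{equation}\label{semi}
\|V\|_q\le C\Big(\|\Pi(\tilde BV)\|_q+\max_{|\zeta|\le1/2}|V|\Big)
\end{equation}
holds with $\tilde B=B$. After enlarging $C$, it holds for all $\tilde B$ uniformly close to $B$. Write $\nabla_\theta f(\zeta)=(f(e^{i\theta}\zeta)-f(\zeta))/\theta$. For $Z\in\cA$ uniformly close to $Z^0$ and $\theta$ small, the mean value formula gives $\nabla_\theta\Phi(Z)=B_\theta\nabla_\theta Z$, with $B_\theta$ uniformly close to $B$.

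If moreover $Z\in\cZ$, then $\Pi(B_\theta\nabla_\theta Z)=0$. So (\ref{semi}) gives $\|\nabla_\theta Z\|_q\le C\|Z\|_\infty$. This proves Lemma \ref{reg}.

For Lemma \ref{ift}, let $k=\dim\ker\Lambda$. Choose a continuous linear map $\ell:\cH\to\R^k$ such that $(\Lambda,\ell)$ is invertible. We look for solutions with $\ell(Z-Z^0)=t$.

\smallskip
\noindent\underline{Existence.}
Let $\tilde B$ be smooth with $|\tilde B-B|\le\ep$, and let $\tilde\Lambda$ be the operator $\Lambda$ with $B$ replaced by $\tilde B$. Consider
$$\mathcal N(Z)=Z-(\tilde\Lambda,\ell)^{-1}\big(\mathcal E(Z),\,\ell(Z-Z^0)-t\big)$$
on the set
$$\mathcal K=\{Z\in\cH:\ \|Z-Z^0\|_2\le\delta,\ \|Z'\|_2\le R\},$$
which is convex and closed in $H^2$. We choose first $\ep$ small, then $R$ large, then $\delta$ small, and finally $t$ small.

On $\mathcal K$ we have $\|Z-Z^0\|_\infty\le C\sqrt{\delta R}$. So by the mean value formula, $\mathcal N$ is $\frac12$-Lipschitz for the $H^2$ norm. Also $\|\mathcal N(Z^0)-Z^0\|_2\le\delta/2$. Hence $Y=\mathcal N(Z)$ satisfies $\|Y-Z^0\|_2\le\delta$ for $Z\in\mathcal K$.

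Since $\zeta^2H^2\subset\cH'$, we have $\Pi\big(\tilde B(Y-Z)+\Phi(Z)\big)=0$. Applying $\nabla_\theta$, and then (\ref{semi}), gives for small $\theta$
$$\|\nabla_\theta Y\|_2\le C\big(3\ep R+2\delta\|\tilde B\|_{\cC^1}+\|Y\|_2\big)\le R .$$
So $\mathcal N$ maps $\mathcal K$ into itself and has a fixed point $Z_t$. The same estimates hold if $\mathcal E$ is defined with a function $\cC^2$-close to $\rho$. This gives the last assertion of the lemma.

\smallskip
\noindent\underline{Uniqueness and smoothness.}
Two solutions $Z_1,Z_2$ uniformly close to $Z^0$, with parameters $t_1,t_2$, satisfy
\begin{equation}\label{diff}
(\Lambda_{Z_1,Z_2},\ell)(Z_1-Z_2)=(0,t_1-t_2),
\end{equation}
where $\Lambda_{Z_1,Z_2}$ is the average of the linearizations along the segment $[Z_1,Z_2]$. In operator norm, $\Lambda_{Z_1,Z_2}$ is close to $\Lambda$ and depends continuously on $(Z_1,Z_2)$ for the uniform topology. So $Z_t$ is the only nearby solution with parameter $t$, and $t\mapsto Z_t$ is Lipschitz into $H^2$. Since $Z_t'$ is bounded in $H^2$, this map is continuous into $\cA$. Then (\ref{diff}) shows that it is $\cC^1$ into $H^2$, with differential $\dot t\mapsto(\Lambda_{Z_t,Z_t},\ell)^{-1}(0,\dot t)$. By the mean value formula, $t\mapsto\Phi(Z_t)$ is $\cC^1$ into $L^2$.

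Finally, let $\rho\in\cC^{2,\alpha}$ and $\beta<\alpha/2$. By Lemma \ref{reg}, the coefficients in (\ref{diff}) depend continuously on $(t_1,t_2)$ in $\cC^\beta$. On the H\"older spaces, $(\Lambda,\ell)$ is injective and has index 0 by (F), so it is invertible. Hence (\ref{diff}) shows that $t\mapsto Z_t$ is $\cC^1$ into $\cC^\beta$.

\end{document}
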